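\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\mathsf b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The compact Teichm\"uller state integral]{A short proof of continuation and invariance for the compact Teichm\"uller state integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen and Kashaev attach an integral over a compact torus to a shaped triangulation of an oriented pseudo three-manifold. They prove that it continues meromorphically in the shapes, the level and the boundary data, and that it is invariant under rebranching, gauge transformations and $2$--$3$ moves. We give a shorter proof of this theorem in full. The continuation rests on the fact that meromorphic functions with poles on a locally finite family of hyperplanes are stable under integration over a circle. It needs only geometric series and the residue theorem in one variable. The invariance is obtained by absorbing the shapes into a complex translation of the states.
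\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Quantum Teichm\"uller theory \cite{Kas98,CF} represents mapping class groups of punctured surfaces by operators built from Faddeev's quantum dilogarithm \cite{F}. Andersen and Kashaev extended it to three dimensions in \cite{AK14}, where the partition function is a contraction of distributions and exists under a homological condition. Their second construction \cite{AK} needs no such condition. Its states are circle-valued, and it produces one integral over a compact torus for each cohomology class, or \emph{sector}. The basic properties of this integral form the main theorem of \cite{AK}, and the hardest of them is global meromorphic continuation.

This paper gives a simpler proof of that theorem. It has three ingredients.
\begin{enumerate}
\item[(a)] \emph{Linear poles.} We record only that the poles of a function lie on a locally finite family of hyperplanes. The tetrahedral weight has this property, because its series differs from a sum of geometric series by terms of arbitrarily fast exponential decay (Proposition~\ref{prop:weight}). Integration over a circle preserves the property, because taking a residue does (Proposition~\ref{prop:torus}).
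\item[(b)] \emph{One weight.} All tetrahedral weights are translates of a single function $G$ or of its conjugate (Lemma~\ref{lem:uncharge}). The pentagon identity can then be proved without angles, and an imaginary gauge transformation becomes a translation of the Haar measure.
\item[(c)] \emph{One kind of transport.} Gauge transformations and rebranchings act by the operators \eqref{eq:tau}, which cancel across glued faces.
\end{enumerate}

\subsection{Setting and notation}
We keep the conventions of \cite{AK}. A finite \emph{branched triangulation} $X$ is made of tetrahedra $T$ with ordered vertices $0,1,2,3$ and orientation signs $\ep_T$. The face opposite to the vertex $j$ has sign $(-1)^j\ep_T$. Some pairs of faces of opposite signs are glued by order-preserving maps, and the other faces form $\partial X$. The system of vertex orders is the \emph{branching}.

A \emph{shape} gives each tetrahedron three numbers with $a+b+c=\frac12$. They are the dihedral angles, divided by $2\pi$, at the pairs of edges $\{01,23\}$, $\{02,13\}$, $\{03,12\}$. A \emph{level} is a further number $\ell$. Positive shapes with real levels form the space $LS(X)$, and complex shapes with complex levels form the affine space $\widetilde{LS}^{\C}(X)$.

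Replacing each tetrahedron by the octahedron spanned by its edge midpoints gives a complex $\tilde X$. It is a deformation retract of the complement of the vertices, and its $0$-cells are the edges of $X$. The midpoint triangles of the unglued faces form a subcomplex $\widetilde{\partial X}$. With $\bS=\R/\Z$, put
\begin{gather*}
\cZ_X=Z^1(\tilde X;\bS),\\
\cQ_X=\bigl\{(\alpha,\zeta)\in H^1(\tilde X;\bS)\times Z^1(\widetilde{\partial X};\bS):
\alpha|_{\widetilde{\partial X}}=[\zeta]\bigr\}.
\end{gather*}
A subscript $\C$ means that $\bS$ is replaced by $\C/\Z$. Section~\ref{sec:def} recalls the line bundle $\cL_{\partial X}$ over the boundary cocycles $\zeta$. We use the same symbol for its pullbacks.

Fix $\hbar>0$ and $\la$ with $\Re\la>0$ and $(\la+\la^{-1})^2=\hbar^{-1}$. Put
\[
\kappa=\tfrac i2(\la+\la^{-1})=iC,\qquad \nu=e^{\pi i(1-4\kappa^2)/12},
\]
so that $C>0$ and $\kappa^2=-1/(4\hbar)$.

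\subsection{Main result}
A $2$--$3$ move is \emph{compatible} if both branchings of its bipyramid come from one total order of the five vertices, and both sides have the same total angles at the nine boundary edges of the bipyramid.

\begin{theorem}[{\cite[Theorem~1]{AK}}]\label{main}
The integral \eqref{eq:F} defines a smooth section $\cF_\hbar(X)$ of $\cL_{\partial X}$ over $LS(X)\times\cQ_X$, and the following hold.
\begin{enumerate}
\item[(i)] The section extends holomorphically to a neighbourhood of this domain in $\widetilde{LS}^{\C}(X)\times\cQ_{X,\C}$. It has exactly one single-valued meromorphic extension to the whole of that space.
\item[(ii)] It is multiplicative under disjoint union. A change of branching changes it only by the canonical boundary transport \eqref{eq:branch}, which preserves the sector $\alpha$ and the level, and which is the identity if $X$ is closed.
\item[(iii)] It is invariant under the based gauge transformations \eqref{eq:gauge} between positive shapes.
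\item[(iv)] It is invariant under every compatible $2$--$3$ move with positive shapes, and under its inverse, if the levels of the sides with three and with two tetrahedra satisfy $\ell_3-\ell_2=P_e/3$. The number $P_e$, given by \eqref{eq:P}, depends only on the shapes of the bipyramid.
\end{enumerate}
The identities in \textup{(ii)--(iv)} also hold between the meromorphic extensions.
\end{theorem}

\subsection{Relation to earlier work}
The theorem and all its definitions, including the boundary transports, are due to Andersen and Kashaev. The only proof known to us is the one in the revised version of \cite{AK}, to which all our references point. There the weight is multiplied by an entire double product which cancels its poles, and is continued by Bochner's tube theorem. Each integration is then handled by a form of Rains's theorem \cite[Theorem~10.2]{R}, which bounds the order of the pole created by a collision and uses extension across codimension two. To iterate this step, the denominators are brought back to double-product form by finite covers and changes of nomes. Propositions~\ref{prop:weight} and~\ref{prop:torus} replace all of this. They do not give the explicit double-product denominator of \cite[Section~7]{AK}, which is not part of Theorem~\ref{main}. The gluing and comparison theorems of \cite{AK} are not treated here.

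The devices we use are classical. Subtracting an asymptotic expansion is the usual way to continue a Mellin transform \cite{FGD}. Moving a contour across hyperplanes is the basic step of Langlands's residue calculus \cite{L}; see \cite[Section~3]{O} for tori. The term \emph{linear poles} is taken from \cite{GPZ}. The closest precedent among state integrals is the continuation by Garoufalidis and Kashaev \cite{GK} of a torus integral whose weights are explicit infinite products.

The identities of Section~\ref{sec:pent} are those of \cite[Section~4]{AK}, and we derive them from the same inputs. Unfolding a pentagon identity from the circle to the line is the method of \cite{AK} and \cite{K}. The link between changes of shape and translations of states appears in \cite{AK} and \cite{GK}, and $\omega_T$ below is the Neumann--Zagier form \cite{NZ}.

\subsection{Proof outline}
Sections~\ref{sec:top} and~\ref{sec:def} set up the integral, and Section~\ref{sec:pent} proves the local identities. Part (i) is proved in Sections~\ref{sec:weight} and~\ref{sec:global}, and the rest in Section~\ref{sec:inv}. No result of \cite{AK} is assumed. Besides textbook analysis we use only the standard properties of the quantum dilogarithm $\Phi$ listed in Appendix~\ref{app}. An integral written without limits runs along a horizontal line, whose height is the imaginary part of the integration variable.

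\section{Topological preliminaries}\label{sec:top}
The homomorphism
\[
q_X\colon\cZ_X\to\cQ_X,\qquad q_X(z)=([z],z|_{\widetilde{\partial X}}),
\]
is onto. Indeed, if $z$ represents $\alpha$, then $\zeta$ and $z$ differ on $\widetilde{\partial X}$ by some $\delta u$, and we may correct $z$ using any extension of $u$. The kernel $K_X$ consists of the coboundaries of the $0$-cochains which are locally constant on $\widetilde{\partial X}$. These cochains form a torus, so $K_X$ is a torus. We give each fibre of $q_X$ the translate of the Haar probability measure of $K_X$.

Write $\one_e$ for the indicator function of an edge $e$. Let $X_2$ and $X_3$ be the two sides of a $2$--$3$ move, with new edge $e$. Let $Y_2$ and $Y_3$ be the two bipyramids, each taken with six unglued faces.

\begin{lemma}\label{lem:M}
There is a surjective homomorphism $M\colon\cZ_{X_3}\to\cZ_{X_2}$ which changes no value on the faces common to $X_2$ and $X_3$. Its kernel is $\{\delta(u\one_e):u\in\bS\}$, and $q_{X_2}M=q_{X_3}$.
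\end{lemma}
\begin{proof}
Both $\tilde Y_2$ and $\tilde Y_3$ are simply connected. So a cocycle on either of them is $\delta x$, where $x$ is a function on the nine or ten edges, unique up to a constant. Let $M$ forget $x_e$. The first two assertions follow. By simple connectivity again, every edge loop is homotopic to one which uses only the common faces. Hence $M$ preserves the cohomology class.
\end{proof}

\section{Definition of the state integral}\label{sec:def}
\subsection{Line bundles}
Put $\omega(p,p')=p_1p_2'-p_2p_1'$ on $\C^2$. Sections of the line bundle $L^\pm$ over $\C^2/\Z^2$ are functions with
\[
\phi(p+n)=(-1)^{n_1n_2}e^{\pm\pi i\omega(p,n)}\phi(p),\qquad n\in\Z^2.
\]
For a function $x$ on the edges of an ordered triangle $F$ or tetrahedron $T$, put
\[
p_F(x)=(x_{02}-x_{12},\,x_{01}-x_{02}),\qquad p_T(x)=(x_b-x_c,\,x_b-x_a),
\]
where $x_a=x_{01}+x_{23}$, $x_b=x_{02}+x_{13}$ and $x_c=x_{03}+x_{12}$. For $D=F$ or $T$, with sign $\ep_D$, set
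\[
L_D=p_D^*L^{\ep_D},\qquad \omega_D(x,x')=\ep_D\,\omega(p_Dx,p_Dx').
\]
A section of $L_D$ is a function of $x$ which is unchanged by adding a constant to $x$ and satisfies
\begin{equation}\label{eq:mult}
\phi(x+\one_e)=\pm e^{\pi i\omega_D(x,\one_e)}\phi(x).
\end{equation}
The minus sign occurs for $e=02$ and, if $D=T$, for $e=13$. Thus $L_D$ is a bundle over the $\C/\Z$-valued cocycles $\delta x$ on $\tilde D$. We call the edge $02$ of an ordered triangle \emph{long} and the other two \emph{short}.

\begin{lemma}\label{lem:forms}
The form $\omega_D$ depends on the orientation of $D$ but not on the vertex order. Moreover $\omega_T=\sum_F\omega_F$ and $L_T=\bigotimes_FL_F$, where $F$ runs over the faces of $T$.
\end{lemma}
\begin{proof}
Expanding the definitions gives
\begin{align*}
\omega_F&=\ep_F(x_{12}\wedge x_{02}+x_{02}\wedge x_{01}+x_{01}\wedge x_{12}),\\
\omega_T&=\ep_T(x_a\wedge x_b+x_b\wedge x_c+x_c\wedge x_a).
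\end{align*}
The first is a sum over the corners of $F$, with the edges in the cyclic order given by the orientation. On every face of a positive tetrahedron that order is $a,b,c$, and two adjacent edges form a corner of exactly one face. This proves the claims about the forms. The signs in \eqref{eq:mult} also match, because $02$ and $13$ are each long in one face, $03$ is long in two, and the other edges in none.
\end{proof}

The two copies of a glued face carry dual bundles. Pairing them defines the \emph{contraction} from $\bigotimes_TL_T$ to $\cL_{\partial X}=\bigotimes_{F\subset\partial X}L_F$ over $\cZ_{X,\C}$.

For a complex edge function $u$ on $D$, define
\begin{equation}\label{eq:tau}
(\tau^\pm_u\phi)(x)=e^{\pm\pi i\omega_D(x,u)}\phi(x+u).
\end{equation}
The operator $\tau_u^+$ preserves \eqref{eq:mult}, and so identifies the fibres of $L_D$ at $z+\delta u$ and at $z$. The operator $\tau_u^-$ multiplies the factor in \eqref{eq:mult} by $e^{2\pi i\omega_D(u,\one_e)}$. By Lemma~\ref{lem:forms}, either operator for $T$ is the tensor product of the operators for its faces. On the two copies of a glued face the exponentials in \eqref{eq:tau} are reciprocal, so they cancel in the contraction.

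\subsection{Weights}
The Weil--Gel'fand--Zak transform of a function $\theta$ is
\[
(W\theta)(s,t)=e^{\pi ist}\sum_{m\in\Z}\theta(s+m)e^{2\pi imt}.
\]
It has the multipliers of $L^+$. Write $\hat\theta(s)=\int_\R\theta(t)e^{-2\pi ist}dt$. For positive $a,b,c$, the weight $g_{a,c}$ is defined by
\begin{gather*}
\psi_{a,c}(t)=\Phi(t-2\kappa(a+c))^{-1}e^{-4\pi i\kappa a(t-\kappa(a+c))}e^{-\pi i\kappa^2(4(a-c)+1)/6},\\
\theta_{a,c}(s)=e^{-\pi is^2}\hat\psi_{a,c}(s),\qquad g_{a,c}=W\theta_{a,c}.
\end{gather*}
Put $g^+_{a,c}=g_{a,c}$ and $g^-_{a,c}(p)=\overline{g_{a,c}(\bar p)}$.

Let $f(x)=1/\Phi(x-\kappa)$ and $\check f(x)=\Phi(\kappa-x)$, as in Appendix~\ref{app}. By \eqref{eq:bounds}, the series $G=Wf$ converges absolutely and locally uniformly in
\[
\mathcal D=\{(z,w):\Im z>0,\ \Im w<0,\ \Im(z-w)<C\}.
\]
Put $G^+=G$ and $G^-(p)=\overline{G(\bar p)}$.

\begin{lemma}\label{lem:uncharge}
With $\xi=2\kappa(a,-c)$ and $\mu_{a,c}=e^{\pi i\kappa^2(4c-4a+1)/6-\pi i/12}$, we have
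\begin{align}
\theta_{a,c}(s)&=\mu_{a,c}\,e^{-4\pi i\kappa c(s+\kappa a)}f(s+2\kappa a),\label{eq:theta}\\
g^\ep_{a,c}(p)&=\mu_{a,c}^\ep\,e^{\pi i\omega(p,\xi)}\,G^\ep(p+\ep\xi),\qquad \ep=\pm1.\label{eq:gG}
\end{align}
\end{lemma}
\begin{proof}
Put $z=s+2\kappa a$. The first factor of $\psi_{a,c}(t)$ is $f(t+2\kappa b)$. By \eqref{eq:fourier} and \eqref{eq:ff},
\[
\int_\R f(t+2\kappa b)e^{-2\pi izt}dt=\nu^{-1}e^{\pi iz(z-2\kappa+4\kappa b)}f(z).
\]
Since $z(z-2\kappa+4\kappa b)+4\kappa^2a(a+c)=s^2-4\kappa c(s+\kappa a)$, this gives \eqref{eq:theta}. Now put $p=(s,t)$ and $w=t-2\kappa c$. Then $st-4\kappa c(s+\kappa a)=zw+\omega(p,\xi)$, so applying $W$ gives \eqref{eq:gG} for $\ep=1$. Conjugation gives the other case.
\end{proof}

We take \eqref{eq:gG} as the definition of $g^\ep_{a,c}$ for complex shapes. Let $\Lambda$ be the affine space of complex shapes of $X$, and let $\Lambda_+$ be the convex open set where all angles have positive real part. For real $p$, the point $p+\xi$ lies in $\mathcal D$ exactly when $\Re a,\Re b,\Re c>0$. So the section
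\[
B_T(x)=g^{\ep_T}_{a_T,c_T}(p_Tx)
\]
of $L_T$ is holomorphic at all real states and all shapes in $\Lambda_+$.

\begin{definition}
Let $b_X$ be the contraction of $\bigotimes_TB_T$. For shapes in $\Lambda_+$, any level $\ell$ and $(\alpha,\zeta)\in\cQ_X$, put
\begin{equation}\label{eq:F}
\cF_\hbar(X)(\alpha,\zeta)=e^{-\pi i\kappa^2\ell}\int_{q_X^{-1}(\alpha,\zeta)}b_X(z)\,dz\ \in\ (\cL_{\partial X})_\zeta.
\end{equation}
\end{definition}
The prefactor is $e^{\pi i\ell/(4\hbar)}$. The integrand is continuous and the fibre is compact, so the integral converges absolutely.

\section{The pentagon identity and symmetries}\label{sec:pent}
\begin{lemma}\label{lem:three}
If $\Im x$, $\Im(y-x)$ and $\Im(y'-x)$ are positive with sum less than $C$, then
\[
\int f(y-x)f(x)f(y'-x)\,e^{2\pi i(y-x)(y'-x)}dx=\nu f(y)f(y').
\]
\end{lemma}
\begin{proof}
By the first identity in \eqref{eq:ff}, the claim is
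\[
\int f(x)\check f(y-x)\check f(y'-x)\,e^{-4\pi i\kappa x}dx=\nu e^{-2\pi iyy'}\check f(y)\check f(y').
\]
By \eqref{eq:fourier}, $\check f(y'-x)=\nu^{-1}\int f(v)e^{-2\pi i(y'-x)v}dv$, where we choose the line so that $\Im y<\Im v<C-\Im(y'-x)$. The modulus of the resulting double integrand is an integrable function of $x$ times an integrable function of $v$. We integrate over $x$ by \eqref{eq:ram} with $w=2\kappa-v$, and then use $\check f(2\kappa-v)=1/f(v)$. The left-hand side becomes
\[
\check f(y)\int f(v)\frac{\check f(2\kappa-v)}{\check f(2\kappa-v+y)}e^{-2\pi iy'v}dv
=\check f(y)\int f(v-y)e^{-2\pi iy'v}dv.
\]
As $\Im(v-y)>0$ and $\Im(v-y+y')<C$, formula \eqref{eq:fourier} finishes the proof.
\end{proof}

Call five points $p_j=(s_j,t_j)$ of $\C^2$, $0\le j\le4$, a \emph{pentagon} if
\[
s_1=s_0+s_2,\quad s_3=s_2+s_4,\quad t_0=t_1+s_4,\quad t_2=t_1+t_3,\quad t_4=t_3+s_0.
\]
Pentagons form a vector space with coordinates $p_1,p_3,s_2$. For any two of them, substitution gives
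\begin{equation}\label{eq:bil}
\sum_j(-1)^js_jt_j'=s_0s_4'+s_4s_0',\qquad\text{hence}\qquad\sum_j(-1)^j\omega(p_j,p_j')=0.
\end{equation}

\begin{proposition}\label{prop:pent}
Take five positive shapes such that the points $(a_j,-c_j)$ form a pentagon, and put
\begin{equation}\label{eq:P}
P_e=2(c_0+a_2+c_4)-\tfrac12.
\end{equation}
Integrating over the real pentagons with given $p_1$ and $p_3$, we have
\[
\int_0^1\prod_{j=0,2,4}g_{a_j,c_j}(p_j)\,ds_2=e^{\pi i\kappa^2P_e/3}\prod_{j=1,3}g_{a_j,c_j}(p_j).
\]
\end{proposition}
\begin{proof}
Insert \eqref{eq:gG}. The factors $e^{\pi i\omega(p_j,\xi_j)}$ cancel by \eqref{eq:bil}. Also $\sum_j(-1)^j(c_j-a_j)=c_0+a_2+c_4$, whence $\nu\prod_j\mu_{a_j,c_j}^{(-1)^j}=e^{\pi i\kappa^2P_e/3}$. It remains to show that the pentagon $(z_j,w_j)=p_j+\xi_j$ satisfies
\begin{equation}\label{eq:pentG}
\int_0^1G(z_0,w_0)G(z_2,w_2)G(z_4,w_4)\,ds_2=\nu\,G(z_1,w_1)G(z_3,w_3).
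\end{equation}
Expand each factor on the left as $\sum_{m_j}f(Z_j)e^{\pi i(z_j+2m_j)w_j}$, where $Z_j=z_j+m_j$. These series converge absolutely and uniformly. Put $m_1=m_0+m_2$ and $m_3=m_2+m_4$. By \eqref{eq:bil},
\[
\sum_j(-1)^j(z_j+2m_j)w_j=2Z_0Z_4-2m_0m_4.
\]
For fixed $m_1$ and $m_3$, the sum over $m_2$ and the integral over $s_2$ combine into an integral over a line. So the left-hand side of \eqref{eq:pentG} equals
\[
\sum_{m_1,m_3}e^{\pi i(z_1+2m_1)w_1+\pi i(z_3+2m_3)w_3}\int f(Z_0)f(Z_2)f(Z_4)e^{2\pi iZ_0Z_4}dZ_2,
\]
with $Z_0=Z_1-Z_2$ and $Z_4=Z_3-Z_2$. Here $\Im Z_j=2Ca_j$ and $a_0+a_2+a_4=a_1+c_1-c_0<\frac12$. By Lemma~\ref{lem:three} the integral is $\nu f(Z_1)f(Z_3)$.
\end{proof}

\begin{lemma}\label{lem:sym}
For positive shapes and real $s,t$,
\begin{align}
g_{a,c}(s,t)&=e^{\pi is/2}\,g^-_{a,b}(-s,\,t-s-\tfrac12),\label{eq:S1}\\
g_{a,c}(s,t)&=e^{-\pi i/6-\pi it/2}\,g^-_{b,c}(s-t-\tfrac12,\,-t).\label{eq:S2}
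\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:theta} and \eqref{eq:ff}, $\overline{\theta_{a,c}(-s)}=\mu_{a,c}^{-1}e^{4\pi i\kappa c(s+\kappa a)}\check f(s+2\kappa a)$. The constants satisfy
\[
\nu^2\mu_{a,b}\mu_{a,c}=e^{-2\pi i\kappa^2a},\qquad \nu\mu_{a,c}\mu_{c,a}=e^{-\pi i/12}.
\]
Hence \eqref{eq:ff} and \eqref{eq:fourier} give, respectively,
\[
\overline{\theta_{a,b}(-s)}=e^{\pi is^2}\theta_{a,c}(s),\qquad
\hat\theta_{a,c}(s)=e^{-\pi i/12}\,\overline{\theta_{c,a}(-s)}.
\]
Insert the first identity into the series for $g^-_{a,b}$ and use $e^{\pi im^2}=(-1)^m$. This yields \eqref{eq:S1}. Both $\theta_{a,c}$ and $\hat\theta_{a,c}$ decay exponentially, so Poisson summation and the second identity give
\[
g_{a,c}(s,t)=e^{-\pi ist}\sum_k\hat\theta_{a,c}(k-t)e^{2\pi iks}=e^{-\pi i/12}g^-_{c,a}(t,s).
\]
Applying this relation, then the conjugate of \eqref{eq:S1}, then this relation again, we get \eqref{eq:S2}.
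\end{proof}

\section{Continuation of an individual weight}\label{sec:weight}
\begin{definition}
A meromorphic function has \emph{linear poles} if, near each point, it is a holomorphic function divided by a finite product of nonzero affine functions.
\end{definition}

This class is closed under sums, products, derivatives and the reflection $F(p)\mapsto\overline{F(\bar p)}$. The order of a meromorphic function along a hyperplane is constant. So the polar set of such a function on $\C^n$ is a locally finite union of whole hyperplanes. It follows that the class is also closed under pullback by an affine map whose image is not contained in the polar set.

\begin{proposition}\label{prop:weight}
The function $G$ extends meromorphically to $\C^2$ with linear poles. By \eqref{eq:gG}, so does $g^\pm_{a,c}(p)$ as a function of $(a,c,p)\in\C^4$.
\end{proposition}
\begin{proof}
For $\Im y>0$, put $S_\pm(x,y)=\sum_{m\ge0}\Phi(x-m)^{\pm1}e^{2\pi imy}$. Split the series for $G$ into the terms $m<0$ and $m\ge0$. In the second part use \eqref{eq:ff} and $e^{-\pi im^2}=(-1)^m$. This gives
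\begin{multline*}
e^{-\pi izw}G(z,w)=e^{-2\pi iw}S_-(z-\kappa-1,\,-w)\\
+\nu^2e^{-\pi iz(z-2\kappa)}S_+(\kappa-z,\,w-z+\kappa+\tfrac12).
\end{multline*}
It therefore suffices to continue $S_\pm$.

Fix $R>0$ and a small disc $U$ around an arbitrary point of $\C$. By Lemma~\ref{lem:exp}, for $x\in U$ and all $m$ beyond some $m_0$,
\[
\Phi(x-m)^{\pm1}=\sum_jc_j(x)\,m^{k_j}e^{-\lambda_jm}+r_m(x).
\]
Here the sum is finite, the $c_j$ are entire, the $k_j$ are nonnegative integers, the $\lambda_j$ are constants, and $r_m$ is holomorphic and uniformly $O(e^{-Rm})$. Accordingly $S_\pm$ has three parts.
\begin{itemize}
\item The finitely many terms with $m\le m_0$ are meromorphic in $x$ and entire in $y$.
\item Each $j$ contributes $c_j(x)\sum_{m>m_0}m^{k_j}q^m$ with $q=e^{2\pi iy-\lambda_j}$. The series is a polynomial in $q$ divided by $(1-q)^{k_j+1}$.
\item The series $\sum r_m(x)e^{2\pi imy}$ is holomorphic for $\Im y>-R/2\pi$.
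\end{itemize}
Thus $S_\pm$ extends to $U\times\{\Im y>-R/2\pi\}$ with linear poles. These convex sets cover $\C^2$. The extensions agree on overlaps, because they agree where $\Im y>0$.
\end{proof}

\section{Global meromorphic continuation}\label{sec:global}
\begin{proposition}\label{prop:torus}
Let $F(u,\lambda)$ be a meromorphic function on $\C^d\times\C^n$ with linear poles, $\Z^d$-periodic in $u$. Suppose that it is holomorphic at all points of $\R^d\times V$, where $V\subset\C^n$ is nonempty and connected. Then there is a meromorphic function on $\C^n$ with linear poles which is holomorphic and equal to $\int_{[0,1]^d}F(u,\lambda)\,du$ near every point of $V$.
\end{proposition}
\begin{proof}
It is enough to treat $d=1$. In general we integrate over $u_1$, regard the other $u_j$ as parameters, and replace $V$ by $\R^{d-1}\times V$. The result is periodic in the other $u_j$ by the identity theorem, and induction applies.

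Let $d=1$. A polar hyperplane of $F$ is either \emph{vertical}, that is, independent of $u$, or the graph $u=p(\lambda)$ of an affine function. We let $p$ run over these countably many functions, taken modulo $\Z$. If $k$ is the order of the pole along the graph of $p$, then the residue
\[
R_p(\lambda)=\frac1{(k-1)!}\,\partial_u^{k-1}\bigl[(u-p(\lambda))^kF(u,\lambda)\bigr]_{u=p(\lambda)}
\]
is a meromorphic function on $\C^n$ with linear poles, by the closure properties in Section~\ref{sec:weight}. No graph meets $\R\times V$, so $\Im p$ has a constant sign on $V$. Put $\epsilon_p=1$ if it is positive and $\epsilon_p=0$ otherwise. For real $y$, consider
\begin{equation}\label{eq:J}
J_y(\lambda)=\int_{iy}^{iy+1}F(u,\lambda)\,du+2\pi i\sum_p\bigl(\epsilon_p-[\Im p(\lambda)>y]\bigr)R_p(\lambda),
\end{equation}
where the bracket is $1$ if the inequality holds and $0$ if not.

\emph{The sum is locally finite.} Fix $\lambda_0\in V$. If the coefficient of $R_p$ is nonzero, then $\Im p(\lambda_0+t(\lambda-\lambda_0))=ty$ for some $t\in[0,1]$. For $\lambda$ in a bounded set, an integer translate of the graph of $p$ therefore meets a fixed compact subset of $\C\times\C^n$. Only finitely many $p$ have this property.

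\emph{Near any point, some $J_y$ has linear poles.} Given $\lambda_1$, choose $y$ different from all $\Im p(\lambda_1)$. By local finiteness there is a ball $U$ around $\lambda_1$ such that no graph meets $[iy,iy+1]\times\overline U$. The coefficients in \eqref{eq:J} are then constant on $U$. The only poles of $F$ on $[iy,iy+1]\times U$ are finitely many vertical ones, and multiplication by a product of affine functions of $\lambda$ removes them. So $J_y$ is meromorphic on $U$ with linear poles.

\emph{These functions agree on overlaps.} Let $y<y'$. Take $\lambda$ in the overlap, outside the vertical hyperplanes and outside the countably many hyperplanes where two of the $p$ coincide modulo $\Z$. Such $\lambda$ are dense. The residue theorem on the cylinder $\C/\Z$ gives
\[
\int_{iy}^{iy+1}F\,du-\int_{iy'}^{iy'+1}F\,du=2\pi i\sum_{y<\Im p(\lambda)<y'}R_p(\lambda),
\]
which says that $J_y(\lambda)=J_{y'}(\lambda)$.

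The $J_y$ thus define one meromorphic function on $\C^n$. Near a point of $V$ we may take $y=0$. Then all coefficients in \eqref{eq:J} vanish, and the integrand is holomorphic.
\end{proof}

\begin{theorem}\label{thm:cont}
The section $\cF_\hbar(X)$ has a unique meromorphic extension to $\widetilde{LS}^{\C}(X)\times\cQ_{X,\C}$. It is holomorphic and given by \eqref{eq:F} wherever the shape is in $\Lambda_+$ and $(\alpha,\zeta)\in\cQ_X$.
\end{theorem}
\begin{proof}
The level enters through an entire factor, which we omit. In local affine coordinates on $\Lambda\times\cZ_{X,\C}$ and a holomorphic frame, $b_X$ is a nowhere vanishing holomorphic function times the product of the $g^{\ep_T}_{a_T,c_T}(p_Tx_T)$. Here the edge functions $x_T$ depend affinely on the cocycle. By Proposition~\ref{prop:weight}, $b_X$ is meromorphic with linear poles.

Let $\R^r$ be the Lie algebra of $\cQ_X$, and choose a real linear right inverse $j$ of the differential of $q_X$. Each component of $\cQ_{X,\C}$ has a universal covering
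\[
\varpi\colon\C^r\to\cQ_{X,\C},\qquad \varpi(v)=q_X(z_0+jv),
\]
for some $z_0\in\cZ_X$, and $\varpi^{-1}(\cQ_X)=\R^r$. Trivialize $\varpi^*\cL_{\partial X}$ and write $K_X=\R^d/\Z^d$. Adding an element of $K_{X,\C}$ does not change the boundary cocycle, so
\[
F(u,\lambda,v)=b_X(\lambda;\,z_0+jv+u)
\]
is a scalar function on $\C^d\times\Lambda\times\C^r$, periodic in $u$. Proposition~\ref{prop:torus} applies to it with $V=\Lambda_+\times\R^r$. We obtain a meromorphic section of $\varpi^*\cL_{\partial X}$ which is holomorphic along $V$ and equals the pullback of \eqref{eq:F} on $V$.

A meromorphic section which is holomorphic along $V$ is determined by its values there. Deck transformations preserve $V$ and these values, so the section is invariant and descends. Uniqueness holds because, in each component, the real points with positive shapes form a nonempty open subset of a maximal totally real submanifold.
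\end{proof}

\section{Branching, gauge and move invariance}\label{sec:inv}
\subsection{Boundary transports and rebranching}
Give an oriented triangle $F$ a vertex order, with sign $\ep$. An adjacent transposition of the order reverses one short edge $e$. To this step attach the operator
\begin{equation}\label{eq:R}
e^{-\pi i\ep/12}\,\tau^-_{\one_e/2}\quad\text{if }e=01,\qquad
e^{\pi i\ep/12}\,\tau^-_{\one_e/2}\quad\text{if }e=12.
\end{equation}
It flips the signs in \eqref{eq:mult} for the two edges other than $e$. These are the old and the new long edge, so it maps sections for the new order to sections for the old one. In the coordinates $(s,t)=p_F(x)$ the two operators send $\phi$ to
\[
e^{\pi i\ep(-1/12-s/2)}\phi(-s,s+t+\tfrac12),\qquad e^{\pi i\ep(1/12-t/2)}\phi(s+t-\tfrac12,-t).
\]
These are the transports of \cite[Section~8.1]{AK}.

\begin{lemma}\label{lem:coh}
A composite of the operators \eqref{eq:R} depends only on the first and the last vertex order.
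\end{lemma}
\begin{proof}
The six orders form a hexagon. We use $\tau^-_u\tau^-_{u'}=e^{-\pi i\omega_F(u,u')}\tau^-_{u+u'}$. A step followed by its reverse gives $\tau^-_{\one_e}$, which is the identity by \eqref{eq:mult} since $e$ is short. It remains to compare the two paths to the opposite order.

One path reverses $01$, $02$, $12$ in turn. Its three constants multiply to $e^{-\pi i\ep/4}$, and
\[
\omega_F(\one_{01},\one_{02})+\omega_F(\one_{01},\one_{12})+\omega_F(\one_{02},\one_{12})=-\ep.
\]
So the composite is $e^{-\pi i\ep/4}e^{\pi i\ep/4}\tau^-_u$ with $u$ constant, which is the identity on functions of $x$. On the other path both exponents change sign, and the result is the same.
\end{proof}

For two branchings $\beta,\beta'$ of $X$, let $h$ be $\frac12$ on the edges which they orient differently and $0$ on the others. By Lemma~\ref{lem:coh}, the operators \eqref{eq:R} on the boundary faces define an isomorphism $U_{\beta\beta'}$ from the line $\cL_{\partial X}$ for $\beta'$ at $\zeta+\delta h$ to the line for $\beta$ at $\zeta$. These isomorphisms satisfy $U_{\beta\beta'}U_{\beta'\beta''}=U_{\beta\beta''}$.

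\begin{proposition}\label{prop:branch}
At the same geometric angles and level, $b_{X,\beta}(z)=U_{\beta\beta'}\,b_{X,\beta'}(z+\delta h)$, and
\begin{equation}\label{eq:branch}
\cF_{\hbar,\beta}(X)(\alpha,\zeta)=U_{\beta\beta'}\,\cF_{\hbar,\beta'}(X)(\alpha,\zeta+\delta h).
\end{equation}
\end{proposition}
\begin{proof}
Consider an adjacent transposition in a positive tetrahedron, reversing an edge $e$. The product of its face transports is a constant times $\tau^-_{\one_e/2}$. With $(s,t)=p_T(x)$, the data are as follows.
\[
\begin{array}{c|c|c|c|c}
e&\text{new }(a,c)&\text{new }p_T(x+\one_e/2)&-\omega_T(x,\one_e/2)&\text{constant}\\\hline
01,\ 23&(a,b)&(-s,\,t-s-\frac12)&s/2&1\\
12&(b,c)&(s-t-\frac12,\,-t)&-t/2&e^{-\pi i/6}
\end{array}
\]
So Lemma~\ref{lem:sym} says exactly that the face transports carry the new weight to the old one. Conjugation gives the same for a negative tetrahedron. Composing transpositions and using Lemma~\ref{lem:coh}, we get the same for any change of order.

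On a glued face the two transports are dual, so only $U_{\beta\beta'}$ survives the contraction. This is the first formula. Translation by $\delta h$ preserves cohomology classes and the measures on the fibres of $q_X$, so \eqref{eq:branch} follows.
\end{proof}

\subsection{Gauge transformations}
Let $\gamma$ be a function on the edges of $X$ which vanishes on $\partial X$, and put $(s_T,t_T)=p_T(\gamma)$. The \emph{based gauge transformation} defined by $\gamma$ is
\begin{equation}\label{eq:gauge}
\begin{gathered}
a_T'=a_T+\tfrac12\ep_Ts_T,\qquad c_T'=c_T-\tfrac12\ep_Tt_T,\qquad \ell'=\ell+\textstyle\sum_T\ell_T,\\
\ell_T=(\tfrac13-2a_T)\gamma_a+(\tfrac13-2b_T)\gamma_b+(\tfrac13-2c_T)\gamma_c.
\end{gathered}
\end{equation}
Equivalently, $\ell_T=(2a_T-\frac13)t_T+(2c_T-\frac13)s_T$.

\begin{proposition}\label{prop:gauge}
The integral \eqref{eq:F} is invariant under \eqref{eq:gauge}, for complex $\gamma$, whenever both shapes are in $\Lambda_+$.
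\end{proposition}
\begin{proof}
Let $v=\kappa\,p_T(\gamma)$. In \eqref{eq:gG} the transformation replaces $\xi$ by $\xi+\ep_Tv$ and multiplies $\mu^{\ep_T}$ by $e^{-\pi i\kappa^2(s_T+t_T)/3}$. Since $\omega(\xi,v)=2\kappa^2(a_Tt_T+c_Ts_T)$, the new weight is
\[
B_T'=e^{\pi i\kappa^2\ell_T}\,\tau^+_{\kappa\gamma}B_T.
\]
The face operators $\tau^+_{\kappa\gamma}$ cancel on glued faces and are the identity on $\partial X$. Hence
\[
e^{-\pi i\kappa^2\ell'}b_X'(z)=e^{-\pi i\kappa^2\ell}\,b_X(z+\delta(\kappa\gamma)).
\]
If $\gamma$ is purely imaginary, then $\delta(\kappa\gamma)\in K_X$, and the claim is the translation invariance of Haar measure. The transformed integral is a holomorphic function of $\gamma$ on the convex open set where the new shape is in $\Lambda_+$. It is constant for imaginary $\gamma$, so it is constant.
\end{proof}

\subsection{The $2$--$3$ move}
Label the apices of the bipyramid $1,3$ and its equatorial vertices $0,2,4$. Let $T_j$ be the tetrahedron which omits $j$, with the induced vertex order. Then $Y_2$ consists of $T_1,T_3$, and $Y_3$ consists of $T_0,T_2,T_4$, with new edge $e=13$. The five tetrahedra have the same sign, and we choose the labels to make it positive.

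There are six such labellings, related by the permutations $(024)$ and $(02)(13)$. The numbers $c_0,a_2,c_4$ are the angles of $T_0,T_2,T_4$ at the edges $14,10,12$, and also at the opposite edges $32,34,30$. Both relabellings permute these three angles. So $P_e$ depends only on the shapes of the bipyramid.

\begin{proposition}\label{prop:move}
For a compatible move with positive shapes and $\ell_3-\ell_2=P_e/3$, we have $\cF_\hbar(X_3)=\cF_\hbar(X_2)$.
\end{proposition}
\begin{proof}
Equality of the total angles at the edges $34,01,23,04,12$ reads
\[
a_1=a_0+a_2,\quad a_3=a_2+a_4,\quad c_1=c_0+a_4,\quad c_2=c_1+c_3,\quad c_3=a_0+c_4.
\]
Thus the points $(a_j,-c_j)$ form a pentagon. For any real function $x$ on the ten edges, substitution shows that the points $p_{T_j}(x)$ form a pentagon as well. The variable $x_{13}$ does not occur in $p_{T_1}$ or $p_{T_3}$, and $s_2=x_{03}+x_{14}-x_{04}-x_{13}$. When the same $x$ is used on all tetrahedra, contraction is multiplication of functions. So for the branching given by the labels, Proposition~\ref{prop:pent} says that
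\begin{equation}\label{eq:local}
\int_{\bS}b_{Y_3}(\delta x)\,dx_{13}=e^{\pi i\kappa^2P_e/3}\,b_{Y_2}(\delta x).
\end{equation}
For any other total order of the five vertices, apply the first formula of Proposition~\ref{prop:branch} to $Y_2$ and to $Y_3$. The two boundary transports coincide, and a shift of $x_{13}$ does not affect the integral. Hence \eqref{eq:local} holds for every compatible branching.

Now tensor \eqref{eq:local} with the weights of the other tetrahedra, and contract along the remaining glued faces. Neither operation involves $x_{13}$. We find that the average of $b_{X_3}$ over $M^{-1}(z)$ is $e^{\pi i\kappa^2P_e/3}b_{X_2}(z)$. By Lemma~\ref{lem:M}, $M$ maps each fibre of $q_{X_3}$ onto the corresponding fibre of $q_{X_2}$ and carries one Haar probability to the other. The claim follows from Fubini's theorem, since the level factors in \eqref{eq:F} cancel $e^{\pi i\kappa^2P_e/3}$.
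\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Smoothness and (i) are contained in Theorem~\ref{thm:cont}. For a disjoint union the levels add, while the fibres, measures and integrands in \eqref{eq:F} are products. This gives multiplicativity. The rest of (ii), and (iii) and (iv), are Propositions~\ref{prop:branch}, \ref{prop:gauge} and~\ref{prop:move}.

In each of these identities the shapes, levels and gauge parameters range over a real affine space which contains points with positive shapes. For the move, take $a=b=c=\frac16$ in $T_1$ and $T_3$, and the angles $\frac13,\frac1{12},\frac1{12}$ in $T_0,T_2,T_4$, with $\frac13$ at the new edge. At such points both sides are holomorphic. They therefore restrict to meromorphic sections on the complexified parameter space, and these agree by the identity theorem.\qed

\appendix
\section{Faddeev's quantum dilogarithm}\label{app}
We quote the following facts from \cite[Section~6]{FKV}; see also the appendix on this function in \cite{AK14}. The function
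\begin{equation}\label{eq:Phi}
\Phi(x)=\exp\int_{\R+i0}\frac{e^{-2ixw}\,dw}{4w\sinh(\la w)\sinh(w/\la)},\qquad|\Im x|<C,
\end{equation}
extends meromorphically to $\C$. Its zeros lie in $\Im x\le-C$ and its poles in $\Im x\ge C$. It satisfies
\begin{gather}
\Phi(x-i\la/2)=(1+e^{2\pi\la x})\,\Phi(x+i\la/2),\label{eq:shift}\\
\Phi(x)\Phi(-x)=\nu^{-2}e^{\pi i(x^2-\kappa^2)},\qquad\overline{\Phi(\bar x)}=1/\Phi(x).\label{eq:inv}
\end{gather}
If $\Im v>-C$, $\Im u<C$ and $\Im(v-u)<\Im w<0$, then the integral analogue of Ramanujan's summation formula holds:
\begin{equation}\label{eq:ram0}
\int_\R\frac{\Phi(x+u)}{\Phi(x+v)}e^{2\pi iwx}dx=\nu\,\frac{\Phi(u-v-\kappa)\Phi(w+\kappa)}{\Phi(u-v+w-\kappa)}\,e^{-2\pi iw(v+\kappa)}.
\end{equation}

We now derive what the text uses. Let $\mathcal E$ be the set of finite sums of functions $cx^ke^{\lambda x}$ with $k\in\Z_{\ge0}$ and $\Re\lambda>0$. Call a function \emph{expandable} on a horizontal strip of finite width if, for every $R>0$, it equals $1+P(x)+O(e^{R\Re x})$ as $\Re x\to-\infty$ in the strip, for some $P\in\mathcal E$.

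\begin{lemma}\label{lem:exp}
Every horizontal line lies in an open strip on which $\Phi$ and $1/\Phi$ are expandable.
\end{lemma}
\begin{proof}
On a strip, each $P\in\mathcal E$ is $O(e^{\rho\Re x})$ for some $\rho>0$. Truncating power series therefore shows that $e^P$ is expandable, and that products and reciprocals of expandable functions are expandable.

Let $|\Im x|\le C'<C$. Move the contour in \eqref{eq:Phi} up to $\Im w=R/2$, after increasing $R$ if necessary to avoid a pole. The finitely many poles crossed are at $w=\pi in\la^{\pm1}$ with $n\ge1$. Their residues are polynomials in $x$ times $e^{2\pi n\la^{\pm1}x}$, so they belong to $\mathcal E$. On the new contour the integrand is $O(e^{R\Re x}e^{-2(C-C')|\Re w|})$. Hence $\Phi$ is expandable for $|\Im x|\le C'$.

The function $1+e^{2\pi\la x}$ is expandable on every strip. So \eqref{eq:shift} carries the conclusion to the translates of this strip by multiples of $i\la$. Their interiors cover $\C$ as soon as $2C'>\Re\la$, and we may choose $C'$ so because $2C=\Re\la+\Re\la^{-1}$.
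\end{proof}

The functions $f(x)=1/\Phi(x-\kappa)$ and $\check f(x)=\Phi(\kappa-x)$ are holomorphic for $\Im x>0$. From their definitions and \eqref{eq:inv},
\begin{equation}\label{eq:ff}
\check f(x)=\nu^{-2}e^{\pi ix(x-2\kappa)}f(x),\qquad\check f(2\kappa-x)=1/f(x),\qquad\overline{f(\bar x)}=\check f(-x).
\end{equation}
By Lemma~\ref{lem:exp}, $\Phi(x)\to1$ as $\Re x\to-\infty$, uniformly for bounded $\Im x$. With the same uniformity,
\begin{equation}\label{eq:bounds}
f(x)=\begin{cases}O(1),&\Re x\to-\infty,\\ O(e^{2\pi(\Im x-C)\Re x}),&\Re x\to+\infty.\end{cases}
\end{equation}
In \eqref{eq:ram0}, take $x+v+\kappa$ as the new variable, put $y=2\kappa+v-u$, and replace $w$ by $-w$. For $0<\Im x<\Im y$, $\Im w>0$ and $\Im(y+w)<2C$, we get
\begin{equation}\label{eq:ram}
\int f(x)\check f(y-x)\,e^{-2\pi iwx}dx=\nu\,\frac{\check f(y)\check f(w)}{\check f(y+w)}.
\end{equation}
The integral converges absolutely by \eqref{eq:ff} and \eqref{eq:bounds}. Finally, suppose that $\Im x>0$, $\Im w>0$ and $\Im(x+w)<C$. Let $\Re y\to+\infty$ in \eqref{eq:ram} with $\Im(y-x)=C$. Then $\check f(y-x)$ has modulus one and tends to $1$, so dominated convergence gives
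\begin{equation}\label{eq:fourier}
\int f(x)\,e^{-2\pi iwx}dx=\nu\check f(w).
\end{equation}

\end{document}
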